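\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\boldsymbol{1}}

\begin{document}

\title{Sharp density bounds and the uniform local limit theorem for first passage times of general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_x$ be the time at which a real L\'evy process $X$ first exceeds $x$. When $X$ is attracted without centering to a stable law, Doney and Rivero showed that $\PP(t\le T_x<t+\Delta)$ is $O(1/t)$ and obeys a local limit theorem, uniformly in $x$. We find exactly which L\'evy processes have these properties. For every L\'evy process we give matching upper and lower bounds, with absolute constants and in terms of the characteristic triplet, for the largest value of $t$ times the first passage density. It follows that the uniform bound $O(1/t)$ fails only if $T_{x_n}/t_n\to1$ in probability for some $x_n$ and $t_n\to\infty$. Apart from lattice processes with a drift, we then show that if this degeneracy occurs in neither direction, every weak limit theorem for $T_{x_n}/t_n$ is also a local limit theorem. No moment, regular variation or stochastic compactness assumption is made.
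\end{abstract}

\section{Introduction and main results}

Let $X$ be a L\'evy process on the line, started at $0$, with $\EE e^{i\xi X_t}=e^{-t\Psi(\xi)}$ and
\[
\Psi(\xi)=-i\gamma\xi+\tfrac12\sigma^2\xi^2+\int\big(1-e^{i\xi y}+i\xi y\ind_{\{|y|\le1\}}\big)\Pi(dy).
\]
Put $S_t=\sup_{s\le t}X_s$ and $T_x=\inf\{t\ge0:X_t>x\}\in[0,\infty]$. Our subject is the first passage density averaged over a window of length $\Delta>0$,
\[
h_\Delta(x,t)=\frac{\PP(t\le T_x<t+\Delta)}{\Delta}=\frac{\PP(S_t\le x<S_{t+\Delta})}{\Delta},\qquad t>0,
\]
and we want estimates which are \textbf{uniform in the level} $x$. Passage below $0$ from a starting point $x$ is the same problem for $-X$. Our only standing assumption is that $X$ is not a deterministic drift.

Suppose that $X_t/c(t)$ converges to a strictly stable law with positivity parameter in $(0,1)$, and that $\Pi(\mathbb R)=\infty$. Doney and Rivero \cite{DR} proved that, uniformly in $x>0$,
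\begin{equation}\label{DR}
t\,h_\Delta(x,t)=\tilde h_{x/c(t)}(1)+o(1)\quad\text{as }t\to\infty,
\end{equation}
where $\tilde h_y$ is the density of the passage time over $y$ for the stable process. This followed the random walk results of Eppel \cite{Ep}, Vatutin and Wachtel \cite{VW} and Doney \cite{Do}. Local estimates are also known for other special classes, among them subordinators in the Feller class \cite{DRs}, certain subordinate Brownian motions \cite{KMR}, and heavy-tailed processes with a drift \cite{WX}.

The estimate (\ref{DR}) contains two assertions which make sense for any L\'evy process. One is that $h_\Delta(x,t)=O(1/t)$. The other is that the law of $T_x$ has no fine structure, so that its mass in a short window can be read off from its weak limit. The proof in \cite{DR} rests on a local limit theorem for $X_t$, and in general there is no such theorem: the law of $X_t$ may be close to a lattice on infinitely many scales. We show that the passage times are nevertheless regular, as long as the drift does not dominate the fluctuations.

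To express this, write for $r>0$
\begin{gather*}
N(r)=\Pi(|y|>r),\qquad V(r)=\sigma^2+\int_{|y|\le r}y^2\Pi(dy),\qquad K(r)=N(r)+\frac{V(r)}{r^2},\\
b(r)=\gamma+\int y\big(\ind_{\{|y|\le r\}}-\ind_{\{|y|\le1\}}\big)\Pi(dy),
\end{gather*}
and put
\[
\beta(t)=\sup_{r>0}\frac{t\,b(r)^+}{r\,(1+tK(r))}\in[0,\infty].
\]
We write $\beta^*(t)$ for the same quantity for $-X$. The function $\beta(t)$ is non-decreasing and $\beta(t)/t$ is non-increasing. \textbf{Below, $C$ is an absolute constant and $C_B$ a constant depending only on $B$;} both may change from line to line.

\begin{theorem}\label{T1}
For every L\'evy process and every $t>0$,
\[
C^{-1}(1+\beta(t))\le 1+\sup_{x\ge0,\ \Delta>0,\ 0<s\le t}s\,h_\Delta(x,s)\le C(1+\beta(t)).
\]
In particular, if $\beta(1)<\infty$ then each $T_x$ has a density $h(x,\cdot)$ on $(0,\infty)$, and $h(x,t)\le C(1+\beta(t))/t$.
\end{theorem}

\begin{remark}
We have $\beta(1)<\infty$ if and only if $\limsup_{r\downarrow0}b(r)/(rK(r))<\infty$. The theorem includes processes which creep, for which it is pointed out in \cite{DR} that $T_x$ need not have a density. For a symmetric process $\beta\equiv0$, so $h(x,t)\le C/t$ with one constant for all symmetric L\'evy processes.
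\end{remark}

For a fixed window only large values of $r$ matter, and we obtain a dichotomy.

\begin{theorem}\label{T2}
The following are equivalent.

(i) $\limsup_{r\to\infty}b(r)/(rK(r))<\infty$.

(ii) There are no $x_n\ge0$ and $t_n\to\infty$ such that $T_{x_n}/t_n\to1$ in probability.

(iii) For some, and then every, $\Delta>0$ we have $\sup_{x\ge0}h_\Delta(x,t)=O(1/t)$ as $t\to\infty$.
\end{theorem}

Our main result is that the same condition, imposed in both directions, is necessary and sufficient for the local limit theorem.

\begin{theorem}\label{T3}
Suppose $X$ is not the sum of a non-zero drift and a compound Poisson process with values in a lattice. The following are equivalent.

(i) $\limsup_{r\to\infty}|b(r)|/(rK(r))<\infty$.

(ii) For both $X$ and $-X$, and every $\Delta>0$,
\begin{equation}\label{LLT}
\lim_{\varepsilon\downarrow0}\,\limsup_{t\to\infty}\,\sup_{x\ge0}\ t\,\big|h_\Delta(x,t)-h_{\varepsilon t}(x,t)\big|=0 .
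\end{equation}

(iii) Both $X$ and $-X$ have the following property. If $x_n\ge0$, $t_n\to\infty$ and $T_{x_n}/t_n$ converges in law on $[0,\infty]$, then the limit has a continuous density $g$ on $(0,\infty)$, and for every $\Delta>0$
\[
t_n\,\PP\big(st_n\le T_{x_n}<st_n+\Delta\big)\to\Delta\,g(s)
\]
locally uniformly in $s\in(0,\infty)$.
\end{theorem}

\begin{remark}
Condition (i) holds in every stable domain of attraction without centering, and (iii) then gives (\ref{DR}) for each fixed $\Delta$. It holds throughout the centered Feller class \cite{MM}. It also holds for all symmetric processes and whenever $N$ is slowly varying, although $X_t$ then need not be stochastically compact under any norming. Its analogue for sums of independent variables is Griffin's criterion \cite{Gr} for tightness of the Student statistic.

The exception in the theorem is needed. If $t-X_t$ is a Poisson process of rate $1$, then (i) holds but $T_x\in x+\mathbb Z$, so (iii) fails for $\Delta=1/2$.
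\end{remark}

If the drift is also controlled on small scales, there is a version for the density itself which holds at all times. We have not tried to optimise the exponent.

\begin{theorem}\label{T4}
If $B=1+\beta(t)+\beta^*(t)<\infty$, then each $T_x$ has a continuous density on $(0,\infty)$, and
\[
t\,|h(x,t+\delta t)-h(x,t)|\le C_B\,\delta^{1/37},\qquad x\ge0,\ 0\le\delta\le1 .
\]
\end{theorem}

Section \ref{S:ref} contains refinements for levels at which $\PP(T_x\ge t)$ is small. We do not separate continuous from discontinuous passage, and when (i) of Theorem \ref{T3} fails we do not look for limit theorems on shorter time scales.

All four theorems depend on two estimates for the concentration function $Q(Y;r)=\sup_x\PP(x\le Y\le x+r)$, which we state at time $1$. For $B\ge1$ and $r_0\in\{0,1\}$, say that $X$ satisfies $H(B,r_0)$ if
\[
b(r)\le Br(1+K(r))\quad\text{for all }r>0\text{ with }r\ge r_0 .
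\]
Call a window $\ell>0$ \emph{admissible} if $r_0=0$ or $\ell K(1)\ge1/B$. Let $\mathbf e_q$ be an independent exponential time of rate $q$, and define a measure on $(0,\infty)$ by
\[
\mu_\ell(dy)=\ell^{-1}\PP(S_{1+\ell}-S_1\in dy).
\]

\begin{proposition}\label{P1}
Assume $H(B,r_0)$ and let $\ell\le1$ be admissible. Then
\[
\int_{(0,\infty)}Q(X_1;y)\,\mu_\ell(dy)\le C_B,
\]
and if $r_0=0$ we can take $C_B=CB$.
\end{proposition}

\begin{proposition}\label{P2}
Assume $H(B,r_0)$. Then for all $r>0$,
\[
Q(X_1;r)\le C_B\,\EE\exp\big(-S_{\mathbf e_1}/(r\vee r_0)\big).
\]
\end{proposition}

\begin{remark}
The difficulty comes from the frequencies at which $\operatorname{Re}\Psi$ is small. We show that each of them is followed by a long range of scales on which $K$, and with it the Wiener--Hopf factor, hardly grows. Several tools are classical. The functions $K$ and $b$ were used for exit problems by Pruitt \cite{Pr}, and sums of level sets of a characteristic function by Hal\'asz \cite{Ha}. Multiplicative inequalities such as (\ref{mult}) below appear in Kesten \cite{Ke} and in G\"otze and Zaitsev \cite{GZ}. A related bound for the free process is the estimate $C/n$ for the uniform distance between consecutive convolution powers of a law with non-negative characteristic function; see Arak and Zaitsev \cite{AZ}.
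\end{remark}

\section{Preliminaries}

Replacing $X$ by $(X_{ts},s\ge0)$ multiplies $\Psi,N,V,K$ and $b$ by $t$ and divides windows by $t$, so it preserves admissibility. For each $r>0$ we have
\begin{equation}\label{dec}
X_s=b(r)s+Z_s+J_s .
\end{equation}
Here $J$ is the compound Poisson process of jumps of modulus greater than $r$, which has rate $N(r)$, and $Z$ is an independent centered L\'evy process with $\EE Z_s^2=sV(r)$. By Kolmogorov's inequality,
\begin{equation}\label{tube}
\PP\Big(\sup_{u\le s}|X_u-b(r)u|<2r\Big)\ge\frac{3}{4e}>\frac14\qquad\text{if }sK(r)\le1 .
\end{equation}

For $\xi\ge0$ put
\[
R(\xi)=\operatorname{Re}\Psi(\xi),\qquad k(\xi)=1+K(1/\xi)=1+\sigma^2\xi^2+\int(1\wedge\xi^2y^2)\Pi(dy).
\]
The function $k$ is continuous and non-decreasing, $k(0)=1$, and $k(\xi)/\xi^2$ is non-increasing. The function $\sqrt{\operatorname{Re}\Psi}$ is even, continuous and subadditive on $\mathbb R$.

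Clearly $Q(Y;ar)\le(1+a)Q(Y;r)$. We use the following standard inequalities; see \cite{Es} and \cite[Chapter III]{Pe}. For $r,s>0$,
\begin{gather}
C^{-1}r\int_0^{1/r}e^{-2sR(\xi)}d\xi\le Q(X_s;r)\le Cr\int_0^{1/r}e^{-sR(\xi)}d\xi,\label{ess}\\
Q(X_s;r)\le C(1+sK(r))^{-1/2}.\label{KR}
\end{gather}
For a function $f\ge0$ and a measure $\mu$ on $(0,\infty)$ we write
\[
f^\#(y)=\sup_{0<y'\le y}y'\int_0^{1/y'}f(\xi)d\xi,\qquad \hat\mu(\xi)=\int(1\wedge\xi y)\,\mu(dy).
\]
The map $f\mapsto f^\#$ is monotone and countably subadditive, and (\ref{ess}) gives
\begin{equation}\label{sharp}
C^{-1}(e^{-2R})^\#(y)\le Q(X_1;y)\le C(e^{-R})^\#(y).
\end{equation}
The value of a monotone function at $\infty$ will always mean its limit.

From the Wiener--Hopf factorisation \cite[Theorem VI.5]{Be} we need two facts: $S_{\mathbf e_q}$ and $S_{\mathbf e_q}-X_{\mathbf e_q}$ are independent, and
\begin{equation}\label{WH}
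\phi_q(\xi):=\frac1{\EE\exp(-\xi S_{\mathbf e_q})}=\exp\int_0^\infty\frac{e^{-qs}}{s}\,\EE\big(1-e^{-\xi X_s};X_s\ge0\big)ds .
\end{equation}
For $q\ge1$ let
\[
w_q(s)=\frac{e^{-s}-e^{-qs}}s,\qquad \Lambda(q)=\exp\int_0^\infty w_q(s)\PP(X_s\ge0)ds .
\]

\begin{lemma}\label{Lphi}
For any L\'evy process, $q\ge1$, $0<\ell\le1$ and $r,\xi,\xi'>0$:

(a) $\phi_1(\xi')\le(1+\xi'/\xi)\phi_1(\xi)$.

(b) $\phi_q(1/r)\le Cq^{-1}\big(q+K(r)+b(r)^+/r\big)$.

(c) $\phi_1(\xi')/\phi_q(\xi')\le\Lambda(q)\le\min\big\{q,\ \phi_1(\xi)\exp\big(C\sqrt{q/k(\xi)}\,\big)\big\}$.

(d) $S_{s+\ell}-S_s$ is stochastically non-increasing in $s$, and $\hat\mu_\ell(\xi)\le C\phi_1(\xi)/\phi_{1/\ell}(\xi)$.
\end{lemma}

\begin{proof}
(a) By the strong Markov property at $T_y$, the function $G(y)=\PP(S_{\mathbf e_1}\le y)$ is subadditive. Now use $1/\phi_1(\xi)=\int_0^\infty e^{-y}G(y/\xi)dy$.

(b) Let $s=(q+K(r)+b(r)^+/r)^{-1}$. By (\ref{tube}) we have $\PP(S_s\le3r)\ge1/4$, and also $\PP(\mathbf e_q\le s)\ge qs/2$. Hence $1/\phi_q(1/r)\ge e^{-3}qs/8$.

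(c) The first inequality follows from (\ref{WH}), and $\Lambda(q)\le q$ because $\int w_q=\log q$. By (\ref{KR}),
\[
\EE(e^{-\xi X_s};X_s\ge0)\le CQ(X_s;1/\xi)\le C\big((s\wedge1)k(\xi)\big)^{-1/2}.
\]
Since $w_q(s)\le\min(q,e^{-s}/s)$, it follows that
\[
\log\Lambda(q)\le\log\phi_1(\xi)+\int_0^\infty w_q(s)\EE(e^{-\xi X_s};X_s\ge0)ds\le\log\phi_1(\xi)+C\sqrt{q/k(\xi)}.
\]

(d) We have $D(s):=S_{s+\ell}-S_s=(S'_\ell-(S_s-X_s))^+$, where $S'$ is the supremum of the increments after time $s$. By duality $S_s-X_s$ has the law of $-\inf_{u\le s}X_u$, which proves the monotonicity. Therefore $\ell\hat\mu_\ell(\xi)\le C\,\EE(1-e^{-\xi D(\mathbf e_1)})$. Also $D(\mathbf e_1)$ is independent of $S_{\mathbf e_1}$. So with $v(s)=\EE e^{-\xi S_s}$, which is non-increasing,
\[
\frac{\EE(1-e^{-\xi D(\mathbf e_1)})}{\phi_1(\xi)}=\int_0^\infty e^{-s}\big(v(s)-v(s+\ell)\big)ds\le\int_0^\ell v(s)ds\le\frac{e\ell}{\phi_{1/\ell}(\xi)},
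\]
as required.
\end{proof}

Under $H(B,r_0)$ we write $\phi(\xi)=\phi_1(\xi\wedge r_0^{-1})$, where $0^{-1}=\infty$. This function is non-decreasing and $\phi(0)=1$.

\begin{corollary}\label{Cphi}
Assume $H(B,r_0)$. Then $\phi\le CBk$, and
\begin{align}
\phi(\xi')&\le(1+\xi'/\xi)\,\phi(\xi),&&\xi,\xi'>0,\label{lin}\\
\phi(\xi')&\le CB\,\phi(\xi)\,k(\xi')/k(\xi),&&0\le\xi\le\xi'.\label{ratio}
\end{align}
If $\ell\le1$ is admissible, then
\begin{equation}\label{muphi}
\hat\mu_\ell\le C_B\,\phi,\qquad\text{and}\qquad\hat\mu_\ell(\infty)\le C_B\,\phi(\xi)\ \text{ whenever }\ell k(\xi)\ge1 .
\end{equation}
The constants in (\ref{muphi}) are absolute if $r_0=0$.
\end{corollary}

\begin{proof}
Part (b) with $q=1$ gives $\phi\le CBk$, which is also (\ref{ratio}) for $\xi=0$. Part (a) gives (\ref{lin}). In (\ref{ratio}) we may now assume $0<\xi\le\xi'\le r_0^{-1}$. With $q=k(\xi)$, parts (c) and (b) give
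\[
\phi_1(\xi')\le\Lambda(q)\phi_q(\xi')\le C\phi_1(\xi)\,Bk(\xi')/q .
\]
Finally, (c) and (d) give $\hat\mu_\ell\le C\phi_1$ and $\hat\mu_\ell(\infty)\le C\phi_1(\xi)\exp(C(\ell k(\xi))^{-1/2})$. This proves (\ref{muphi}) for arguments $\xi\le r_0^{-1}$. If $r_0=1$, the second bound with $\xi=1$ gives $\hat\mu_\ell(\infty)\le C_B\phi(1)$, which covers the remaining arguments.
\end{proof}

The next lemma describes the scales which follow a frequency at which $R$ is small.

\begin{lemma}\label{Lflat}
Let $\xi>0$, $R(\xi)\le4$ and $r=1/\xi$. Then
\[
V(r)\le12r^2,\qquad k(\xi')\le k(\xi)+12(\xi'/\xi)^2\quad\text{for }\xi'\ge\xi .
\]
If $H(B,r_0)$ holds, and either $r_0=0$ or $13k(\xi)<k(1)$, then also $b(r)\le25Br\sqrt{k(\xi)}$.
\end{lemma}

\begin{proof}
The first bound holds because $1-\cos u\ge u^2/3$ for $|u|\le1$. The second follows from $K(r')\le N(r)+V(r)/r'^2$. Now let $n=k(\xi)$ and $r'=r/\sqrt n$. Then $k(1/r')\le13n$, so our assumption implies $r'\ge r_0$. Hence
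\[
b(r)\le b(r')+V(r)/r'\le13Bnr'+12r\sqrt n\le25Br\sqrt n,
\]
which is the last bound.
\end{proof}

\section{Proof of Propositions \ref{P1} and \ref{P2}}

Consider the closed sets
\[
A=\{\xi\ge0:R(\xi)\le1\}\subset F=\{\xi\ge0:R(\xi)\le4\}.
\]
We cover $F$ by \emph{blocks} $[a_i,z_i]$, $i\ge0$. Let $a_0=0$, and given $a_i$ put
\[
n_i=k(a_i),\qquad z_i=\sup\{\xi\in F:k(\xi)\le4n_i\},\qquad a_{i+1}=\inf\big(F\cap(z_i,\infty)\big).
\]
The construction stops if $z_i=\infty$ or if $F$ has no point beyond $z_i$. All finite endpoints belong to $F$. By the continuity of $R$ and $k$,
\[
z_0>0,\qquad k(z_i)\le4n_i,\qquad n_{i+1}\ge4n_i .
\]
Thus $n_i\ge4^i$, and the blocks do cover $F$. Put $Q_0=d_0=1$, and for $i\ge1$
\[
Q_i=Q(X_1;1/a_i),\qquad d_i=\sup_{\xi\ge a_i}\frac{|A\cap[0,\xi]|}{\xi},
\]
where $|\cdot|$ is Lebesgue measure. The set $A_i=A\cap[a_i,z_i]$ satisfies $|A_i\cap[0,\xi]|\le d_i(\xi\wedge z_i)$ for all $\xi\ge0$, so
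\begin{equation}\label{Ai}
(\ind_{A_i})^\#(y)\le d_i\,(1\wedge z_iy).
\end{equation}

\begin{lemma}\label{Lblock}
For any L\'evy process and any block $i\ge1$,
\begin{gather}
Q_i\le Cn_i^{-1/2}Q_{i-1},\label{mult}\\
d_i\le C\min\{Q_i,\ Q_{i-1}z_{i-1}/a_i\}.\label{dens}
\end{gather}
In particular $\sqrt{n_i}\,Q_i\le C2^{-i}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
For $i=1$, (\ref{mult}) is (\ref{KR}). Let $i\ge2$, $r=1/a_{i-1}$ and $r'=1/a_i<r$, and use (\ref{dec}) at level $r$. By Lemma \ref{Lflat}, $\EE Z_1^2\le12r^2$. The function $K$ of the process $Z$ takes at $r'$ the value $K(r')-N(r)\ge n_i-n_{i-1}\ge3n_i/4$. So (\ref{KR}) gives $Q(Z_{1/2};r')\le Cn_i^{-1/2}$.

If $Z_1\in[x,x+r']$ and $|x|\ge2r$, then one of $Z_{1/2}$ and $Z_1-Z_{1/2}$ has modulus at least $|x|/4$. We apply Chebyshev's inequality to that one and the concentration bound to the other. It follows that for all real $x$,
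\[
\PP(x\le Z_1\le x+r')\le Cn_i^{-1/2}(1+|x|/r)^{-2}.
\]
Conditioning on $J_1$ and summing over intervals of length $r$, we get
\[
Q_i\le Cn_i^{-1/2}\sup_x\EE(1+|x-J_1|/r)^{-2}\le Cn_i^{-1/2}Q(J_1;r).
\]
Since $\PP(|Z_1|\le5r)\ge1/2$, we have $Q(J_1;r)\le2Q(X_1;11r)\le CQ_{i-1}$. This proves (\ref{mult}).

Next, (\ref{ess}) gives $|F\cap[0,\xi]|\le C\xi\,Q(X_1;1/\xi)$. As $F$ does not meet $(z_{i-1},a_i)$, we may apply this at either of these two points, and so
\[
|F\cap[0,a_i]|\le C\min\{a_iQ_i,\ z_{i-1}Q_{i-1}\}.
\]
By the subadditivity of $\sqrt R$, the distance between two points of $A$ belongs to $F$. Hence any interval of length $a_i$ meets $A$ in measure at most $2|F\cap[0,a_i]|$. For $\xi\ge a_i$ we can cover $[0,\xi]$ by at most $2\xi/a_i$ such intervals, and (\ref{dens}) follows. The last assertion comes from applying (\ref{mult}) at most twice.
\end{proof}

\begin{lemma}\label{Lkey}
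Assume $H(B,r_0)$, and let $\mu$ be a measure on $(0,\infty)$ with $\hat\mu\le\phi$. Then
\[
\int Q(X_1;y)\,\mu(dy)\le CB^{1+r_0}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{sum}
d_i\phi(z_i)\le CB^{1+r_0}2^{-i}.
\end{equation}
For $i=0$ this follows from $\phi\le CBk$. For $i\ge1$ put $c_i=z_{i-1}\sqrt{n_{i-1}}$. By Lemma \ref{Lflat}, $k(c_i)\le16n_{i-1}$. By (\ref{lin}) and Lemma \ref{Lblock},
\begin{equation}\label{step}
d_i\phi(a_i)\le d_i\Big(1+\frac{a_i}{c_i}\Big)\phi(c_i)\le C\phi(c_i)\,Q_{i-1}\,n_{i-1}^{-1/2}.
\end{equation}
Since $\phi(c_i)\le CBn_{i-1}$, this gives $d_i\phi(a_i)\le CB2^{-i}$. Also $\phi(z_i)\le CB\phi(a_i)$ by (\ref{ratio}), which proves (\ref{sum}) when $r_0=1$.

When $r_0=0$ we improve the last step. For $\xi\in F\cap[a_i,z_i]$, Lemma \ref{Lflat} and Lemma \ref{Lphi}(b) give $\phi_{n_i}(\xi)\le C(1+Bn_i^{-1/2})$. Then by Lemma \ref{Lphi}(c),
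\[
\phi(\xi)\le C\min\{n_i,\phi(a_i)\}\big(1+Bn_i^{-1/2}\big)\le C\big(\phi(a_i)+B\sqrt{n_i}\big).
\]
Taking the supremum over $\xi$, we obtain
\[
d_i\phi(z_i)\le Cd_i\phi(a_i)+CB\sqrt{n_i}\,Q_i\le CB2^{-i},
\]
so (\ref{sum}) holds in both cases.

By (\ref{Ai}) and (\ref{sum}), $\int(\ind_A)^\#d\mu\le\sum_id_i\hat\mu(z_i)\le CB^{1+r_0}$. We apply this to the process $(X_{s/j},s\ge0)$, where $j\ge1$ is an integer. That process also satisfies $H(B,r_0)$, and its set $A$ is $\{R\le j\}$. Its function $\phi$ is $\phi_j(\cdot\wedge r_0^{-1})$, which is at least $\phi/j$ by Lemma \ref{Lphi}(c). Therefore
\[
\int(\ind_{\{R\le j\}})^\#\,d\mu\le CjB^{1+r_0}.
\]
Since $e^{-R}\le\sum_{j\ge1}e^{1-j}\ind_{\{R\le j\}}$, the result follows from (\ref{sharp}).
\end{proof}

Proposition \ref{P1} follows from Lemma \ref{Lkey} and (\ref{muphi}). For Proposition \ref{P2}, take $\mu=\frac12\phi(1/r)\delta_r$. By (\ref{lin}) and the monotonicity of $\phi$ we have $\hat\mu\le\phi$. Hence $Q(X_1;r)\phi(1/r)\le C_B$, which is the assertion.

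Proposition \ref{P2} in turn improves our estimates for the individual blocks.

\begin{corollary}\label{Cblock}
Assume $H(B,r_0)$. For every block $i\ge1$ and every $\xi>0$,
\begin{gather}
d_i\phi(z_i)\le C_B\,n_{i-1}^{-1/2},\label{M1}\\
d_i\phi(\xi)\le C_B\big(n_i^{-1/2}+\xi/a_i\big).\label{M2}
\end{gather}
\end{corollary}

\begin{proof}
By (\ref{ratio}), and Proposition \ref{P2} if $i\ge2$,
\[
\phi(z_{i-1})Q_{i-1}\le\phi(c_i)Q_{i-1}\le C_B\phi(a_{i-1})Q_{i-1}\le C_B .
\]
So (\ref{M1}) follows from (\ref{step}) and $\phi(z_i)\le C_B\phi(a_i)$. By (\ref{lin}) and Lemma \ref{Lblock},
\[
d_i\phi(\xi)\le d_i(1+\xi/z_{i-1})\phi(z_{i-1})\le C\phi(z_{i-1})Q_{i-1}\big(n_i^{-1/2}+\xi/a_i\big),
\]
which gives (\ref{M2}).
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The upper bounds}

Let $S'$ be the supremum process of $(X_{1+s}-X_1,s\ge0)$. If $S_2\le x<S_{2+\ell}$, then
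\[
X_1\in\big(x-S'_{1+\ell},\ x-S'_1\big].
\]
This interval is independent of $X_1$, and it is empty unless $S'_{1+\ell}>S'_1$. Hence
\[
h_\ell(x,2)\le\int_{(0,\infty)}Q(X_1;y)\,\mu_\ell(dy).
\]
We apply this and Proposition \ref{P1} to the process $(X_{su/2},u\ge0)$ with $\ell=2\Delta/s$. If $\ell>1$ we use instead the trivial bound $sh_\Delta\le2$. Thus, if that process satisfies $H(B,r_0)$ and $\Delta$ is admissible,
\begin{equation}\label{up}
s\,h_\Delta(x,s)\le C_B\quad\text{for all }x,
\end{equation}
with $C_B=CB$ when $r_0=0$.

For $s\le t$ we can take $r_0=0$ and $B=1+\beta(t)$, which gives the upper bound in Theorem \ref{T1}. When $\beta$ is finite, this bound makes the distribution function of $T_x$ locally Lipschitz on $(0,\infty)$, and the statement about the density follows.

Under (i) of Theorem \ref{T2} we can choose $B\ge1\vee(\Delta K(1))^{-1}$ such that $b(r)\le BrK(r)$ for all $r\ge1$. Then (\ref{up}) applies with $r_0=1$ for every $s$, so (iii) holds for every $\Delta$. If (iii) holds for one $\Delta$, then $\limsup_{t\to\infty}\sup_x\PP(|T_x/t-1|\le\varepsilon)=O(\varepsilon)$, which gives (ii).

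\subsection{The lower bounds}

Fix $r$ with $b=b(r)>0$, and put $s=t/(1+tK(r))$ and $m=sb/r$. Suppose that $m\ge8$. Let $x=bs/2$ and $u=s/2-2s/m\in[s/4,t]$. On the event in (\ref{tube}) we have $u\le T_x\le u+4s/m$. With $\Delta=5s/m$ this gives $u\,h_\Delta(x,u)\ge m/80$. Taking the supremum over $r$ proves the lower bound in Theorem \ref{T1}.

Finally, suppose that (i) of Theorem \ref{T2} fails along a sequence $r_n\to\infty$, and put $t_n=r_n/b(r_n)$. Then $t_nK(r_n)\to0$, and $t_n\to\infty$ because $b(r)=o(r)$. By (\ref{dec}), $\sup_{s\le2}|X_{st_n}/r_n-s|\to0$ in probability. So $T_{r_n}/t_n\to1$ in probability, and (ii) fails.

\section{Proof of Theorems \ref{T3} and \ref{T4} and refinements}

We will compare $h_\ell(x,t+u)$ with $h_\ell(x,t)$ by inserting the extra time $u$ in the middle of the path. When $X$ is close to a lattice, this works at first only for very small $u$. That is enough to enlarge the window, and for the larger window the lattice has a negligible effect, so the argument can be repeated.

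\subsection{Shifts in time}

In this subsection both $X$ and $-X$ satisfy $H(B,r_0)$, and $\lambda\ge2$. Call block $i$ \emph{good} if $r_0=0$ or $52n_i<k(1)$.

\begin{lemma}\label{Lshift}
Let block $i$ be good, $\eta=\lambda^{-3}$ and $0\le u\le\eta^3n_i^{-1/2}$. For every interval $I$ of length $y>0$,
\[
\big|\PP(X_{\lambda+1+u}\in I)-\PP(X_{\lambda+1}\in I)\big|\le C_B\,\eta\,Q(X_1;y)+\frac C\eta\sum_{j>i}d_j(1\wedge z_jy).
\]
\end{lemma}

\begin{proof}
Recall that the total variation distance between Poisson laws with means $m$ and $m'$ is at most $|\sqrt m-\sqrt{m'}|$, by the Hellinger bound. So if $J$ is a compound Poisson process of rate at most $4n_i$, the laws of $J_1$ and $J_{1+u}$ can be coupled to agree outside an event of probability at most $u\sqrt{n_i}\le\eta$.

Suppose first that $z_i=\infty$. Then $k\le4n_i$ everywhere, so $r_0=0$, $\sigma=0$, $\Pi(\mathbb R)\le4n_i$ and $|b(r)|\le4Bn_ir\to0$ as $r\downarrow0$. Thus $X$ is itself such a compound Poisson process. Adding an independent copy of $X_\lambda$ to the coupled variables gives the bound $\eta Q(X_\lambda;y)\le\eta Q(X_1;y)$.

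Now let $r=1/z_i>0$, and use (\ref{dec}). Lemma \ref{Lflat}, applied to $X$ and $-X$, gives $V(r)\le12r^2$ and $|b(r)|\le50Br\sqrt{n_i}$. Hence
\[
\EE\big(b(r)u+Z_{1+u}-Z_1\big)^2\le C_B\eta^3r^2 .
\]
So the laws of $X_1$ and $X_{1+u}$ can be coupled to differ by at most $\eta r$, outside an event of probability at most $C_B\eta$. Add an independent copy of $X_\lambda$ to both. The exceptional event contributes at most $C_B\eta Q(X_1;y)$. It remains to bound
\[
\Omega=|\PP(X_\lambda\in I'+v)-\PP(X_\lambda\in I')|
\]
for intervals $I'$ of length $y$ and $|v|\le\eta r$.

Put $y'=y\wedge r$. Let $U$ be an independent variable with a fixed law, such that $\EE|U|<\infty$ and its characteristic function vanishes outside $[-1,1]$. Replacing $X_\lambda$ by $X_\lambda+\eta y'U$ changes the probability of any interval by at most
\[
\EE\,Q(X_\lambda;\eta y'|U|)\le CQ(X_\lambda;\eta y')\le C\eta y'\int_0^{1/(\eta y')}e^{-\lambda R(\xi)}d\xi .
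\]
The Fourier transform of $\ind_{I'+v}-\ind_{I'}$ has modulus at most $\min(y|v\xi|,2y,2|v|)$. This is at most $2\eta y'$ for $|\xi|\le1/r$, and at most $2y'$ everywhere. Fourier inversion therefore gives
\begin{align*}
\Omega&\le C\eta y'\int_0^{1/r}e^{-\lambda R(\xi)}d\xi+Cy'\int_{1/r}^{1/(\eta y')}e^{-\lambda R(\xi)}d\xi\\
&\le C\eta\,(e^{-2R})^\#(y)+C\eta^{-1}\big(e^{-\lambda R}\ind_{(z_i,\infty)}\big)^\#(y).
\end{align*}
Finally, $e^{-\lambda R}\ind_{(z_i,\infty)}\le\sum_{j>i}\ind_{A_j}+e^{2-\lambda}e^{-2R}$ and $e^{2-\lambda}\le C\eta^2$. The result follows from (\ref{sharp}) and (\ref{Ai}).
\end{proof}

\begin{lemma}\label{Lglue}
Put $\tau=2\lambda^2+\lambda+1$, and suppose that (\ref{up}) holds for all $s\le\tau$ and all admissible windows. Let block $i$ be good, and let $\ell\le1$ be admissible. Then for all $x$ and $0\le u\le\lambda^{-9}n_i^{-1/2}$,
\[
|h_\ell(x,\tau+u)-h_\ell(x,\tau)|\le C_B\lambda^{-3}+C\lambda^3\sum_{j>i}d_j\hat\mu_\ell(z_j).
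\]
\end{lemma}

\begin{proof}
Let $s\in[\lambda+1,\lambda+2]$, and note that $h_\ell(y,\cdot)=0$ for $y<0$. By the Markov property,
\[
h_\ell(x,2\lambda^2+s)=\EE\big(h_\ell(x-X_{\lambda^2+s},\lambda^2);\ S_{\lambda^2+s}\le x\big).
\]
Replace the event here by $\{S_{\lambda^2}\le x\}$. By (\ref{up}), the error is at most
\[
s\,h_s(x,\lambda^2)\,\sup_yh_\ell(y,\lambda^2)\le C_B\lambda^{-3}.
\]
Let $X'$ and $X''$ be independent copies of $X$, and $S''$ the supremum of $X''$. The modified expectation equals $\ell^{-1}\PP(X'_s\in I,\ S_{\lambda^2}\le x)$, where
\[
I=\big(x-X_{\lambda^2}-S''_{\lambda^2+\ell},\ x-X_{\lambda^2}-S''_{\lambda^2}\big]
\]
does not depend on $s$. Condition on $X$ and $X''$, and compare $s=\lambda+1+u$ with $s=\lambda+1$ by Lemma \ref{Lshift}. An empty interval contributes nothing. The bound in that lemma is non-decreasing in the length of $I$, and by Lemma \ref{Lphi}(d) this length is stochastically smaller than $S_{1+\ell}-S_1$. So we may integrate the bound against $\mu_\ell$, and Proposition \ref{P1} completes the proof.
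\end{proof}

\subsection{Comparison of windows}

\begin{proposition}\label{Pwin}
Let $\lambda\ge2$ and $B\ge1$, and assume one of the following.

(I) $r_0=0$ and $\beta(t)\vee\beta^*(t)\le B$.

(II) $r_0=1$, $|b(r)|\le BrK(r)$ for $r\ge1$, $R(\xi)>0$ for $\xi>0$, and $t$ exceeds a constant depending on $X$ and $\lambda$.

Then for all $x$ and all admissible $\Delta,\Delta'\le\lambda^{-36}t$,
\[
t\,|h_\Delta(x,t)-h_{\Delta'}(x,t)|\le C_B/\lambda .
\]
\end{proposition}

\begin{proof}
Rescale time so that $t$ becomes $\tau=2\lambda^2+\lambda+1\le\lambda^4$. All notation now refers to the rescaled process. Both $X$ and $-X$ satisfy $H(B,r_0)$, the bound (\ref{up}) holds for $s\le\tau$, and the two windows are at most $\lambda^{-32}$. Put $w=\lambda^{-31}$. It is enough to prove that for every admissible $\Delta\le\lambda^{-32}$,
\begin{equation}\label{goal}
|h_\Delta(x,\tau)-h_w(x,\tau)|\le C_B\lambda^{-3}.
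\end{equation}

In case (II) the set $F\cap[0,\lambda^6]$ shrinks to $\{0\}$ as $t\to\infty$. So $k=o(t)$ uniformly on this set, whereas $k(1)$ is of order $t$. We take $t$ so large that
\begin{equation}\label{large}
52\lambda^{44}<k(1),\qquad\text{and}\qquad52k(\xi)<k(1)\ \text{ for }\xi\in F\cap[0,\lambda^6].
\end{equation}

In both cases let $p$ be the last index with $n_p\le\lambda^{44}$. Block $p$ is good. By (\ref{muphi}) and (\ref{M1}), for every admissible $\ell\le1$,
\begin{equation}\label{tail}
\sum_{j\ge p+2}d_j\hat\mu_\ell(z_j)\le C_B\sum_{j\ge p+1}n_j^{-1/2}\le C_B\lambda^{-22}.
\end{equation}
To deal with block $p+1$, we find an admissible $\ell\le2\lambda^{-32}$ such that
\begin{equation}\label{mid}
|h_\Delta(x,\tau)-h_\ell(x,\tau)|\le C_B\lambda^{-3},\qquad\sum_{j>p}d_j\hat\mu_\ell(z_j)\le C_B\lambda^{-6}.
\end{equation}

If there is no block $p+1$, take $\ell=\Delta$.

If block $p+1$ is not good, then $r_0=1$, and $a_{p+1}>\lambda^6$ by (\ref{large}). By (\ref{muphi}) and (\ref{M2}),
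\[
d_{p+1}\hat\mu_\Delta(\infty)\le C_Bd_{p+1}\phi(1)\le C_B\lambda^{-6},
\]
so again we can take $\ell=\Delta$.

If block $p+1$ is good, write $n=n_{p+1}>\lambda^{44}$, and let $\ell$ be the least multiple of $\Delta$ with $\ell\ge\lambda^{12}/n$. Either $\ell=\Delta$, or
\[
\ell\le2\lambda^{12}/n\le\min\{2\lambda^{-32},\ \lambda^{-9}n^{-1/2}\}.
\]
In the second case $h_\ell(x,\tau)$ is the average of $h_\Delta(x,\tau+j\Delta)$ over $0\le j<\ell/\Delta$. So the first part of (\ref{mid}) follows from (\ref{tail}) and Lemma \ref{Lglue}, applied with $i=p+1$ and the window $\Delta$. For the second part let $\xi=\lambda^{-6}a_{p+1}$. Then $k(\xi)\ge\lambda^{-12}n\ge1/\ell$, so (\ref{muphi}) and (\ref{M2}) give
\[
d_{p+1}\hat\mu_\ell(\infty)\le C_Bd_{p+1}\phi(\xi)\le C_B\lambda^{-6}.
\]
Together with (\ref{tail}), this establishes (\ref{mid}) in every case.

Now apply Lemma \ref{Lglue} with $i=p$ and the window $\ell$. As $\lambda^{-9}n_p^{-1/2}\ge w$, we get
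\[
|h_\ell(x,\tau+u)-h_\ell(x,\tau)|\le C_B\lambda^{-3},\qquad0\le u\le w .
\]
The interval $[\tau,\tau+w)$ contains the first $\lfloor w/\ell\rfloor$ of the intervals $[\tau+j\ell,\tau+(j+1)\ell)$, and it is covered if we add one more. Hence
\[
|h_w(x,\tau)-h_\ell(x,\tau)|\le C_B\lambda^{-3}+\frac\ell w\,h_\ell(x,\tau)\le C_B\lambda^{-3},
\]
where we used $\ell/w\le2/\lambda$ and (\ref{up}). With (\ref{mid}) this proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (i) and fix $\Delta$. If $R>0$ on $(0,\infty)$, then (II) holds, with $B$ so large that $\Delta$ is admissible. Otherwise $\sigma=0$ and $\Pi$ is carried by a lattice, so by hypothesis $X$ is compound Poisson. Then $b(r)=0$ for small $r$, and (I) holds with one $B$ for all $t$. In either case, Proposition \ref{Pwin} with $\Delta'=\varepsilon t$ shows that for $\varepsilon\le2^{-36}$ the upper limit in (\ref{LLT}) is at most $C_B\varepsilon^{1/36}$. This proves (ii).

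Assume (ii), and let $T_{x_n}/t_n$ converge in law to $T$. Since $th_{\varepsilon t}\le1/\varepsilon$, (\ref{LLT}) gives $\sup_xh_\Delta(x,t)=O(1/t)$. So $T$ has no atom in $(0,\infty)$. Therefore
\[
t_nh_{\varepsilon st_n}(x_n,st_n)\to g_\varepsilon(s):=\frac{\PP(s\le T<s+\varepsilon s)}{\varepsilon s}
\]
locally uniformly, and $g_\varepsilon$ is continuous. By (\ref{LLT}), the functions $g_\varepsilon$ are locally uniformly Cauchy as $\varepsilon\downarrow0$, and $t_nh_\Delta(x_n,st_n)$ converges locally uniformly to their limit $g$. The distribution function of $T$ is continuous on $(0,\infty)$ and has the continuous right derivative $g$, so $g$ is its density. This proves (iii).

Finally, (iii) implies condition (ii) of Theorem \ref{T2} for both $X$ and $-X$, and hence (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The functions $\beta$ and $\beta^*$ are finite everywhere, and at most $2B$ on $(0,2t]$. By Theorem \ref{T1} the functions $h_\Delta(x,\cdot)$ are continuous. By Proposition \ref{Pwin} they converge locally uniformly as $\Delta\downarrow0$. Their limit $h(x,\cdot)$ is therefore a continuous density, and
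\[
t\,|h(x,s)-h_{\varepsilon t}(x,s)|\le C_B\varepsilon^{1/36},\qquad t\le s\le2t,\ 0<\varepsilon\le1 .
\]
(For $\varepsilon>2^{-36}$ this is immediate from Theorem \ref{T1}.) Theorem \ref{T1} also gives
\[
t\,|h_{\varepsilon t}(x,t+\delta t)-h_{\varepsilon t}(x,t)|=\frac{\delta t}\varepsilon\,|h_{\delta t}(x,t+\varepsilon t)-h_{\delta t}(x,t)|\le\frac{C_B\delta}\varepsilon .
\]
The result follows on taking $\varepsilon=\delta^{36/37}$.
\end{proof}

\subsection{Small levels, and an example}\label{S:ref}

Since our estimates are uniform in $x$, they improve automatically when survival is unlikely. This corresponds to the regime $x=o(c(t))$ of \cite{DR}.

\begin{corollary}
(a) For every L\'evy process and all $x\ge0$ and $t,\Delta>0$,
\[
t\,h_\Delta(x,t)\le C(1+\beta(t))\,\PP(T_x\ge t/2).
\]

(b) For every symmetric L\'evy process and all $x,t>0$,
\[
h(x,t)\le\frac{C}{t\sqrt{1+tK(x)}} .
\]

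(c) Under the equivalent conditions of Theorem \ref{T3}, (\ref{LLT}) remains true when the difference is divided by $\PP(T_x\ge t/2)$, with $0/0=0$.
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from Theorems \ref{T1} and \ref{T3} and the identity
\[
h_\Delta(x,t)=\EE\big(h_\Delta(x-X_{t/2},t/2);\ S_{t/2}\le x\big).
\]
If $X$ is symmetric then $\Lambda(q)\ge\sqrt q$. Lemma \ref{Lphi}(c) with $q=k(1/x)$ then gives
\[
\PP(S_1\le x)\le C/\phi_1(1/x)\le C(1+K(x))^{-1/2}.
\]
Rescaling time and using (a), we obtain (b).
\end{proof}

We end with an example outside every domain of attraction. Suppose that $N$ is slowly varying at infinity and that $\Pi((r,\infty))\sim pN(r)$, where $0<p\le1$. By Karamata's theorem, $V(r)=o(r^2N(r))$ and $b(r)=o(rN(r))$. So condition (i) of Theorem \ref{T3} holds, and on the time scale $1/N(x)$ only the jumps of modulus greater than $x$ matter.

On this scale these jumps arrive at rate $1$. By slow variation, the ratio of any one of their moduli to $x$, or to any other, tends to $0$ or $\infty$. Their signs are asymptotically independent of their ranks, and positive with probability $p$. Thus, with probability tending to one, passage occurs at the first of them which is positive and larger in modulus than all its predecessors. The $j$th jump is such a record in modulus with probability $1/j$, independently for different $j$, and so
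\[
\PP(N(x)T_x>s)\to e^{-s}\sum_{n\ge0}\frac{s^n}{n!}\prod_{j=1}^n\Big(1-\frac pj\Big)={}_1F_1(p;1;-s).
\]
Unless $X$ is a lattice process with a drift, Theorem \ref{T3} now gives
\[
\PP(t\le T_x<t+\Delta)\sim\Delta\,pN(x)\;{}_1F_1\big(1+p;2;-tN(x)\big)\quad\text{as }x\to\infty,
\]
uniformly for $tN(x)$ in compact subsets of $(0,\infty)$.

\end{document}
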